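# Saturation of the tachyonic charge disjunction: a superluminal train of double layers and the permanent field behind it

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Klein–Gordon equation with a negative mass term has been proposed for the spontaneous separation of charges in a medium. We add the lowest-order saturation term and determine the evolution at large times. A Gaussian seed of any amplitude and width produces a train of charged double layers, which runs ahead of the light cone by a distance of order $t^{1/3}$. We obtain the shape and position of each layer, and show that its peak charge density grows like $t^{1/3}$. We also prove that every nonzero seed with Gaussian decay, symmetric or not, saturates the field in the mean throughout the light cone. The field therefore turns back and oscillates at the front, but the medium never regains its initial state.

## 1 Introduction

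Our setting is the classical model of Márkus, Rocca and Gambár [1], developed further in [2,3]. They added a memory term to Faraday's law, obtained a Klein–Gordon equation with a negative mass term, and used the Wheeler propagator to follow a Gaussian charge perturbation. Their charge density grows like $\sinh\alpha t$. The formula is derived after the Gaussian factor is replaced by one, so it concerns flat seeds and short times. They expected the process to stop, turn back and leave a homogeneous medium, and they left charge oscillations as an open problem. The linear equation cannot decide these questions, because its unstable modes grow forever. We decide them for the equation with cubic saturation.

The causal nature of this instability was explained in [4], and its nonlinear stage has been simulated in cosmology [5]. The closest analytical work is that of Kamchatnov [6,7]. He solves the Whitham modulation equations in one dimension and finds pulse trains whose edges approach the speed of light. That approach assumes a modulated periodic wave, and it does not derive the front from the initial data. We know of no earlier proof of either theorem below.

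Several ideas have precedents. Fronts determined by the initial tail, logarithmic shifts and the absence of an ignition threshold are familiar for diffusion equations [8–10]. Recurrent pulses were obtained for the nonlinear Schrödinger equation by matching linear and homoclinic stages [11]. Our use of the conformal energy follows [12], and related light-cone multipliers appear in [13,14]. The accumulation of released energy at a front is known from vacuum decay [15].

## 2 Saturation of the repulsive interaction in the electrodynamics

We take $\varepsilon_0\mu_0=1$ and consider

$$\mathbf E_{tt}-\Delta\mathbf E-\alpha^2\Big(1-\frac{|\mathbf E|^2}{E_s^2}\Big)\mathbf E=-\frac{\delta(t)}{\varepsilon_0}\,\nabla\big(\varrho_0e^{-ar^2}\big),\qquad \mathbf E=0\ \text{ for }t<0. \tag{1}$$

For $E_s=\infty$ this is the equation treated in [1]. The cubic term is our assumption, and it is the lowest-order isotropic correction. Every curl-free $\mathbf E$ satisfies the modified Maxwell equations of [1] with $\mathbf B=0$, $\varrho=\varepsilon_0\operatorname{div}\mathbf E$ and $\mathbf J=-\varepsilon_0\mathbf E_t$. Thus Eq. (1) acts as a constitutive law. We make no claim about its Casimir–Lifshitz origin.

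Measure lengths and times in units of $1/\alpha$, and put $u=\mathbf E/E_s$ and $\varrho=\operatorname{div}u$. Then

$$u_{tt}-\Delta u=u-|u|^2u. \tag{2}$$

The cubic wave equation is globally well posed in $H^1\times L^2$ and preserves smoothness [16]. The linear term does not affect this, by Eq. (16) below. We may therefore derive all identities for smooth solutions and pass to the limit.

The Gaussian seed becomes

$$u(0)=0,\qquad u_t(0)=A\,x\,e^{-br^2},\qquad b=\frac a{\alpha^2},\quad A=\frac{2a\varrho_0}{\varepsilon_0\alpha^2E_s}. \tag{3}$$

By symmetry we take $A>0$. The solution has the form $u=f(t,r)\,x/r$, so it is curl-free. Define

$$U(\theta)=\sqrt2\operatorname{sech}\theta,\qquad \lambda=(4bt)^{1/3},\qquad \ell=\frac t\lambda,\qquad \theta_j=\log\frac{(36\ell/7)^{j-1}}{(j-1)!}\quad(j\ge1),$$

$$r_j(t)=t+\frac1\lambda\left[\frac{3\ell}2-\frac1{32b}-\log\frac{16\sqrt3\,b^2\ell}{A}-\theta_j\right]. \tag{4}$$

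**Theorem 1.** *Let $A,b>0$ and $n\ge1$ be arbitrary. As $t\to\infty$, uniformly in $r\ge r_n(t)$,*

$$f=\sum_{j=1}^nU\big(\lambda(r-r_j)\big)+o(1),\qquad \varrho=\lambda\sum_{j=1}^nU'\big(\lambda(r-r_j)\big)+o(\lambda). \tag{5}$$

Each term is a double layer of width $1/\lambda$ and peak density $\lambda/\sqrt2$. To leading order, $r_j-t=\frac34(t/2b^2)^{1/3}$. This does not violate causality, since the layers grow out of the Gaussian tail that is already present.

The second theorem needs no symmetry. We write $|\partial u|^2=|u_t|^2+|\nabla u|^2$.

**Theorem 2.** *There is an absolute constant $\gamma>0$ with the following property. Let $u$ be a nonzero solution of Eq. (2) such that $\int e^{\beta r^2}(|u|^2+|\partial u|^2)\,dx<\infty$ at $t=0$ for some $\beta>0$. Then, for $t\ge1$,*

$$\int_{r<t}\Big[(1-|u|^2)^2+\sqrt{1-r/t}\;|\partial u|^2\Big]dx\le Ct^{3-\gamma}, \tag{6}$$

*where $C$ depends on the data. Moreover,*

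$$\int_{\mathbb R^3}|\nabla u|^2dx=\Big(\frac\pi3+o(1)\Big)t^3. \tag{7}$$

*For curl-free fields, including that of Eq. (3), the left side of Eq. (7) equals $\int\varrho^2dx$.*

## 3 The propagator and the electric field ahead of the front

Fix a large observation time $T$, and evaluate $\lambda$ and $\ell$ at $t=T$, so that $\ell=\lambda^2/4b$. In Sections 3 and 4 all limits refer to $T\to\infty$, and constants may depend on $A,b,n$. The radial amplitude obeys

$$(rf)_{tt}-(rf)_{rr}=(1-2r^{-2}-f^2)\,rf. \tag{8}$$

Let $w$ be the solution with the same data when $f^2$ is dropped. It is the seed propagated with the retarded Green function, which for $t>0$ is twice the Wheeler propagator. We have $w=w_+-w_-$, where

$$w_\pm=\frac{A}{8b^2r\sqrt{4\pi b}}\int\frac{p(p+1/r)}{\mu}\,e^{\pm t\mu-pr+p^2/4b}\,\frac{dp}{i},\qquad\mu=\sqrt{1+p^2}, \tag{9}$$

and the path is a vertical line in $\operatorname{Re}p>0$. Indeed, $(p+1/r)e^{\pm t\mu-pr}$ solves the linear equation, and a Gaussian integration at $t=0$ returns the data.

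Introduce a proper time $\tau$ and a rapidity $\eta$ by

$$\tau e^{-\eta}=2\lambda(t-r)+6\ell,\qquad\tau e^{\eta}=\frac{t+r}{2\lambda}+2\ell. \tag{10}$$

With $p_0=\lambda e^\eta-e^{-\eta}/4\lambda$ and $\mu_0=\mu(p_0)$, this gives

$$\partial_t^2-\partial_r^2=\partial_\tau^2+\tau^{-1}\partial_\tau-\tau^{-2}\partial_\eta^2,\qquad\partial_r=-p_0\partial_\tau+\mu_0\tau^{-1}\partial_\eta .$$

We consider real $\tau$ with $|\tau-3\ell|\le2\log^2\ell$, and *complex* $\eta$ with $|\eta|\le2\ell^{-2/5}$. In this region both $t$ and $r$ equal $T(1+O(\ell^{-2/5}))$.

Put $p=\lambda e^\sigma-e^{-\sigma}/4\lambda$. The exponent $h=t\mu-pr+p^2/4b$ of $w_+$ is then exactly

$$h=\tau\cosh(\sigma-\eta)-3\ell-\frac1{8b}+\ell e^{-\sigma}(e^\sigma-1)^3+\frac{e^{-2\sigma}}{64b\lambda^2}.$$

Hence $h(p_0)=\tau-3\ell-1/8b+o(1)$ and $h'(p_0)=o(1)$.

Integrate along $p=p_0+ik$. On this line $|\mu|\ge\operatorname{Re}p_0$, so $h''=t/\mu^3+1/2b$ has real part at least $1/5b$. For bounded $k$ it tends to $3/4b$. Dominated convergence gives $w_+=(1+o(1))Ae^{h(p_0)}/(4\sqrt6\,b^2\ell)$. Differentiating the exponent in $\tau$ inserts the factor $\cosh(\sigma-\eta)=1+O(|k|/\lambda)$, and the derivative of the prefactor is negligible. Therefore, uniformly in the region,

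$$w_+,\ \partial_\tau w_+=2\sqrt2\,e^{\theta}(1+o(1)),\qquad\theta:=\tau-3\ell-\frac1{8b}-\log\frac{16\sqrt3\,b^2\ell}{A}. \tag{11}$$

For real $\eta$, the term $w_-$ and its derivatives are $O(e^{-c\lambda^4})$.

The next estimate shows that the field is linear ahead of the front.

**Lemma 1.** *Let $p\in[\lambda/2,2\lambda]$ and $g=e^{h(p)}$. Consider a real point with $0\le t\le2T$, $r\ge t+2$ and $g\le e^{-\frac12\log^2\ell}$. At this point $f$ and its first derivatives are $O(\ell^Cg)$, while $f-w$ and its first derivatives are $O(\ell^Cg^3)$.*

*Proof.* In the backward characteristic triangle of the point we have $r\ge2$, and $g$ is largest at the apex. Completing the square gives $Ar^2e^{-br^2}\le C\lambda^2g(0,r)$.

As long as $|f|\le1$, the coefficient in Eq. (8) has modulus at most one. Since $g_{tt}-g_{rr}=g$ and d'Alembert's kernel is positive, comparison gives $|rf|\le C\lambda^2g$. This keeps $|f|<1$ throughout the triangle.

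The function $r(f-w)$ has zero data and a source of size $O(\lambda^6g^3)$. Because $(\partial_t^2-\partial_r^2)g^3=9g^3$, it is $O(\lambda^6g^3)$. The derivatives follow by integration along characteristics, at the cost of a factor $CT$. ∎

## 4 Evolution of a Gaussian charge distribution

In the new coordinates Eq. (8) reads

$$f_{\theta\theta}+Hf_\theta-f+f^3=\mathcal Rf,\qquad H=\frac7{3\ell}, \tag{12}$$

$$\mathcal Rf=\frac{f_{\eta\eta}}{\tau^2}+\frac{2\mu_0}{r\tau}f_\eta+\Big(H-\frac1\tau-\frac{2p_0}r\Big)f_\theta-\frac{2f}{r^2}.$$

The four coefficients of $\mathcal R$ are $O(\ell^{-2})$, $O(\ell^{-2})$, $O(\ell^{-7/5})$ and $O(\ell^{-3})$. Thus the expansion of the front acts as a weak friction $H$. Put

$$\theta_0=-\log^2\ell,\qquad\omega=\min(1,e^\theta),\qquad Y=\sum_{j=1}^nU(\theta-\theta_j).$$

**Lemma 2.** *Let $y$ be the complex solution of $y''+Hy'-y+y^3=F$, where $|F|\le\ell^{-11/10}\omega$. Suppose that $y(\theta_0)$ and $y'(\theta_0)$ equal $2\sqrt2e^{\theta_0}(1+o(1))$. Then $y$ exists on $[\theta_0,\theta_n]$ and satisfies $|y-Y|+|y'-Y'|=o(Y)$ there, uniformly in $F$.*

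*Proof.* We alternate two steps, shifting $\theta_j$ to zero in each.

*Passage through a pulse.* Suppose that $y$ and $y'$ equal $2\sqrt2e^{-K}(1+o(1))$ at $\theta=-K$. Here $K=\log^2\ell$ if $j=1$, and otherwise $K\to\infty$ slowly. Put $\zeta=e^{-\theta}(|y-U|+|y'-U'|)$. Since $U''=U-U^3$, Duhamel's formula with the kernel $\sinh(\theta-\theta')$ gives, while $\zeta\le1$,

$$\zeta(\theta)\le o(1)+C\int_{-K}^\theta\big(H+e^{2\theta'}\zeta\big)d\theta'.$$

As $HK\to0$, Gronwall's inequality proves the claim up to every fixed $\theta$. It therefore holds up to some $K'\to\infty$.

*Passage near zero.* Put $y_\pm=(y\pm y')/2$ and $N=F-Hy'-y^3$. The energy $\mathcal E=-2y_+y_-+y^4/4$ starts at $o(H)$, and

$$y_\pm'=\pm(y_\pm+N/2),\qquad\mathcal E'=-Hy'^2+Fy'.$$

Let $\Theta=\theta_{j+1}-\theta_j=\log(12/jH)$ and $\phi=e^{-\theta}+e^{\theta-\Theta}$. We work on $[K',\Theta-K]$ under the bootstrap assumption $|y_\pm|\le10\phi$. Since $\int U'^2=4/3$, throughout this interval

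$$\mathcal E=-\tfrac43jH(1+o(1))=-16e^{-\Theta}(1+o(1)).$$

Also $\phi\ge cH^{1/2}$, so $|N|\le C\phi(H^{1/2}+\phi^2)$. The integral of $H^{1/2}+\phi^2$ over the interval is $o(1)$.

For $\theta\le\Theta/2$, integrating the equation for $y_-$ gives $y_-=2\sqrt2e^{-\theta}(1+o(1))$. The relation $2y_+y_-=y^4/4-\mathcal E$ then gives $y_+=2\sqrt2e^{\theta-\Theta}+o(\phi)$. For $\theta\ge\Theta/2$ we integrate the equation for $y_+$ and recover $y_-$ from the energy in the same way. This closes the bootstrap and supplies the hypothesis for the next pulse. ∎

Errors can be amplified by a power of $\ell$ at every pulse. We therefore construct an approximate solution whose residual is smaller than any prescribed power.

Let $f^0$ solve Eq. (12) with right side zero, and let $f^{k+1}$ solve it with right side $\mathcal Rf^k$. All iterates take the Cauchy data of $w_+$ at $\theta_0$, and they are holomorphic in $\eta$. We consider $f^k$ on the disc $|\eta|<(1+2^{-k})\ell^{-2/5}$, with the norm $\sup(|y|+|y_\theta|)/\omega$. Forcing terms are measured by $\sup|F|/\omega$. Two estimates control the iteration.

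- By Cauchy's estimate in $\eta$, the operator $\mathcal R$ has norm at most $C_k\ell^{-6/5}$ from one disc to the next. So Eq. (11) and Lemma 2 apply to every iterate.
- By Lemma 2, the holomorphic map $F\mapsto y$ is bounded on the ball of radius $\ell^{-11/10}$. By Cauchy's estimate it is Lipschitz, with constant $C\ell^{11/10}$, on the ball of half that radius.

Successive differences therefore gain a factor $C_k\ell^{-1/10}$. For each fixed $k$, the function $\tilde f=f^{k+1}$ satisfies the conclusion of Lemma 2, and it solves Eq. (12) with residual $O(\ell^{-k/10}\omega)$.

Now let $\eta$ be real, and put $z=f-\tilde f$ and $\partial_\pm=\partial_\tau\pm\tau^{-1}\partial_\eta$. On the segment $\theta=\theta_0$, $|\eta|\le\ell^{-1/2}$, we have $e^{h(p_0)}\le C\ell e^{\theta_0}$. Lemma 1 with $p=p_0$ shows that $z$ and $\partial_\pm z$ are $O(\ell^Ce^{3\theta_0})$ there.

The domain of determinacy of this segment contains $|\eta|\le\frac12\ell^{-1/2}$ up to $\theta_n$. Let $Z(\theta)$ be the maximum of $|z|$ and $|\partial_\pm z|$ on a slice of that domain. We have $\partial_t^2-\partial_r^2=(\partial_\mp+\tau^{-1})\partial_\pm$. Integration along characteristics therefore gives, while $Z\le\omega$,

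$$Z(\theta)\le Z(\theta_0)+\int_{\theta_0}^\theta\Big[(1+C\ell^{-1}+C\omega^2)Z+C_k\ell^{-k/10}\omega\Big]d\theta'.$$

Consequently

$$Z\le C_k\big(\ell^Ce^{2\theta_0}+\ell^{-k/10}\log^2\ell\big)\,\omega\,e^{C\max(\theta,0)},$$

where the constant in the last exponent does not depend on $k$. Since $\theta_n=O(\log\ell)$, a sufficiently large fixed $k$ gives $Z\le\omega/\ell$. This closes the bootstrap. Also $\tau^{-1}\tilde f_\eta=o(1)$ by Cauchy's estimate. Hence

$$f=Y+o(1),\qquad f_r=-\lambda Y'+o(\lambda). \tag{13}$$

It remains to read off the positions. On the slice $t=T$ write $r=T+(\frac32\ell+\kappa)/\lambda$, with $\kappa=O(\log^2\ell)$. Then Eq. (10) gives

$$\eta=O(\ell^{-1}\log^2\ell),\qquad\tau=3\ell-\kappa+\frac3{32b}+o(1). \tag{14}$$

Comparing Eqs. (4) and (11), we find

$$\theta-\theta_j=-\lambda(r-r_j)+o(1). \tag{15}$$

We apply Eq. (13) with $n+1$ in place of $n$, to allow for the $o(1)$ in Eq. (15). Since $U$ is even and $\varrho=f_r+2f/r$, this proves Eq. (5) as far out as the point where $\theta=\theta_0$. Beyond that point $g$ decreases in $r$, so Lemma 1 shows that $f$ and $\varrho$ are $o(1)$. Theorem 1 is proved.

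## 5 Growth of an arbitrary localized seed

We turn to Theorem 2. Auxiliary letters from Sections 3 and 4 are now reused, and $\|\cdot\|$ denotes the $L^2$ norm. Put

$$V=\tfrac14(1-|u|^2)^2,\quad e=\tfrac12|\partial u|^2+V,\quad M=\|u\|^2,\quad Q=\|\partial u\|^2.$$

The energy $\mathcal H=\int(e-\frac14)dx$ is conserved, so $Q\le2\mathcal H+M$.

The positive density $\mathsf e=e-\frac14+|u|^2$ satisfies $\partial_t\mathsf e=\operatorname{div}(u_t\cdot\nabla u)+2u\cdot u_t$, and $|u\cdot u_t|\le\mathsf e$. Hence

$$\Big|\frac d{dt}\int\mathsf e\Big|\le2\int\mathsf e,\qquad\int_{r>t+R}\mathsf e\le Ce^{2t-\beta R^2}. \tag{16}$$

Choose $R(T)=C_1\sqrt{1+T}$ with $C_1$ large. For $t\le T$, the region $r>t+R(T)$ then contributes $O(e^{-T})$ to each polynomially weighted integral below.

**Lemma 3.** *For every solution in Theorem 2, $\ t^{-1}\int_0^tM\to\infty$.*

*Proof.* Put $I=\int_0^tM$. Integration by parts gives the dilation and conformal identities

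$$\frac d{dt}\Big[t\mathcal H+\int(ru_r+u)\cdot u_t\Big]=-M,\qquad\frac d{dt}\Big[K+\int(t^2+r^2)\Big(\frac{|u|^4}4-\frac{|u|^2}2\Big)\Big]=-2tM. \tag{17}$$

Here, with $Du=u_r+u/r$ and with $\nabla_\perp$ the angular part of the gradient,

$$K=\int\frac{(t+r)^2}4|u_t+Du|^2+\frac{(t-r)^2}4|u_t-Du|^2+\frac{t^2+r^2}2|\nabla_\perp u|^2 .$$

Since $\|ru_r+u\|\le\|ru_r\|$, the first identity gives

$$I\le C+R(t)|\mathcal H|+\tfrac12(t+R(t))I'.$$

Thus $y=I/t$ satisfies $ty'\ge y/2-Ct^{-1/2}$ for large $t$. Either $y\to\infty$ or $y\to0$. We assume $y\to0$ and show that $u=0$.

*The field tends to zero.* The second identity gives

$$K+J\le(t+R(t))^2M,\qquad J=2\int_0^tt'M\,dt'-C.$$

If $J$ becomes positive, then $J'/J\ge2/t-Ct^{-3/2}$. This yields $J\ge ct^2$ and $M\ge c$, which contradicts $y\to0$. Hence $\int_0^\infty tM\,dt<\infty$. Since $|M'|\le2M+2\mathcal H$, it follows that $M\to0$ and that $Q$ is bounded.

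We also have $K\le C+Ct^2M$. Hardy's inequality for $ru$ on $r<t/2$ then gives, for $t\ge1$,

$$\Gamma:=\|\nabla_\perp u\|^2+\|u/r\|^2\le C(t^{-2}+M).$$

Next combine the two inequalities

$$\|u\|_{L^6(S^2)}^6\le C\|u\|_{L^4(S^2)}^4\|u\|^2_{H^1(S^2)},\qquad r^2\|u\|^4_{L^4(S^2)}\le4\|u\|_6^3\|\nabla u\|.$$

Integration in $r$ gives $\|u\|_6^3\le C\|\nabla u\|\Gamma$. Thus $|u|^2u\in L^1_tL^2_x$.

Let $\Pi$ project onto wave numbers above $\Lambda\ge2$. The square root of $\|\Pi\partial u\|^2-\|\Pi u\|^2$ changes by at most $\int_0^\infty\|\Pi(|u|^2u)\|dt$. By dominated convergence, $\sup_t\|\Pi\nabla u\|\to0$ as $\Lambda\to\infty$. Together with $M\to0$, this proves $\|\nabla u\|\to0$, and so $\|u_t\|^2\to2\mathcal H$. The virial identity

$$\tfrac12M''=3\|u_t\|^2+\|\nabla u\|^2-M-4\mathcal H \tag{18}$$

now gives $M''\to4\mathcal H$. Because $M$ is bounded, $\mathcal H=0$. Therefore $\int\mathsf e\to0$.

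*It does so too fast.* For a unit vector $\nu$ and a bounded increasing function $\varphi$, conservation of energy and momentum gives

$$\frac d{dt}\int\varphi(t-\nu\cdot x)\big(e-\tfrac14+u_t\cdot\partial_\nu u\big)=\int\varphi'(t-\nu\cdot x)\,|u_t+\partial_\nu u|^2 .$$

Integrate over $t>0$. The boundary term at infinity vanishes. Letting $\varphi(z)$ increase to $e^{3z}$ through truncations, we obtain

$$\iint e^{3(t-\nu\cdot x)}|u_t+\partial_\nu u|^2\,dx\,dt\le C.$$

Average over $\nu$, and at each $x$ keep the hemisphere $\nu\cdot x\le0$. The average of $|u_t+\partial_\nu u|^2$ over a hemisphere controls $|\partial u|^2$, so $\int_0^\infty e^{3t}Q\,dt<\infty$.

It follows that $\|u(t)\|\le\int_t^\infty Q^{1/2}\le Ce^{-3t/2}$. Thus $\int\mathsf e=O(e^{-3t})$ along a sequence of times. The first inequality in Eq. (16) then forces the data to vanish. ∎

Define $m(L)=L^{-4}\int_0^{L/2}M\,dt$. Multiply Eq. (18) by $(1-t/L)^2$, integrate by parts once over $[0,L]$, and use $|M'|\le2\sqrt{MQ}$. This gives $L^4m(L)\le C\int_0^LQ+CL$. With Lemma 3 we conclude that

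$$L^3m(L)\to\infty,\qquad L^{-4}\int_0^LQ\,dt\ge c\,m(L)\quad\text{for large }L. \tag{19}$$

## 6 The electric field behind the front

Take $4R(T)\le L\le T$ and $0\le t\le T$. Let $v$ be $u$ multiplied by a smooth cutoff that equals one for $r\le t+L/4$ and zero for $r\ge t+L/2$. By Eq. (16), the identities below hold for $v$ up to errors $O(\epsilon)$, where $\epsilon=e^{-T/2}$. In this section $e$ and $V$ are evaluated on $v$. Put

$$s=t+L,\quad\xi=\frac rs,\quad\tau=\sqrt{s^2-r^2},\quad P=\frac{sv_t+rv_r}\tau,\quad B=\frac{rv_t+sv_r}\tau,$$

and $q=|P|^2+|B|^2+|\nabla_\perp v|^2$. Direct calculation gives

$$\tfrac12(|v_t|^2+|v_r|^2)+\xi\,v_t\cdot v_r=\tfrac12(|P|^2+|B|^2)-\xi\,P\cdot B,\qquad|\partial v|^2\le C\frac{s^2}{\tau^2}\,q. \tag{20}$$

For a radial multiplier $(X^0,X)$, and with $e_0=e-\frac14$, the conservation laws give

$$\frac d{ds}\int(X^0e_0+Xv_t\cdot v_r)=\int X^0_se_0+(X_s-X^0_r)v_t\cdot v_r-X_r|v_r|^2-\frac Xr|\nabla_\perp v|^2+\Big(X_r+\frac{2X}r\Big)(e_0-|v_t|^2). \tag{21}$$

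**A decreasing quantity.** Choose $(X^0,X)=(s,r)/(s^3\tau)$. Its space-time divergence vanishes, so the potential drops out of the right side of Eq. (21). We obtain $\mathcal F'=-\mathcal D$, where

$$\mathcal F=\int_{r<s}\frac{se+r\,v_t\cdot v_r}{s^3\tau}\,dx,\qquad\mathcal D=\int\frac{3|P|^2-3\xi P\cdot B+|B|^2+|\nabla_\perp v|^2}{s^3\tau}\,dx\ge\frac16\int\frac{q}{s^3\tau}\,dx. \tag{22}$$

The quantity $\mathcal F$ is nonnegative. It equals $F_0=\pi^2/4$ when $v=0$, and $\mathcal F(L)=F_0+O(L^{-3})$.

To absorb the cutoff errors, put $G(s)=\mathcal F(L)+C\epsilon-\int_L^s\mathcal D$. This function is nonincreasing, and $0\le G-\mathcal F\le C\epsilon$. For $s\le2L$, the support of $v$ lies in $\xi\le3/4$, where $q$ is comparable to $|\partial v|^2$. Thus Eq. (19) gives, for large $L$,

$$F_0-G(2L)\ge c\,m(L). \tag{23}$$

**Lemma 4.** *Let $2L\le S$ and $2S\le T+L$, and put $d=G(S)-G(2S)$. Then*

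$$\min\{G(2S),\,F_0-G(S)\}\le C_0d+C\epsilon,$$

*where $C_0$ is an absolute constant.*

*Proof.* Let $\chi(s)=S^{-1}\chi_1(s/S)$, where $\chi_1$ is a fixed smooth probability density supported in $(1,2)$. Let $\psi$ be a fixed smooth radial function supported in $|x|<1/4$, with integral $\pi^2$. Define the local mean

$$\bar V=\pi^{-2}\iint\chi(s)\,s^{-3}\psi(x/s)\,V\,dx\,ds.$$

*Reduction to the local mean.* By Eq. (20), $\mathcal F=\int V/(s^2\tau)\,dx+O(s\mathcal D)$. Now use Eq. (21) with

$$X^0=0,\qquad X=r^{-2}\int_0^{r/s}\big[(1-z^2)^{-1/2}-\psi(z)\big]z^2dz.$$

The integral vanishes at $r=s$. Hence

$$|X|\le\frac{Cr\tau}{s^4},\qquad|X_r|\le\frac C{s^2\tau},\qquad X_s=-\xi X_r-\frac{2X}s.$$

In Eq. (21), the derivative terms that contain $X_r$ combine into

$$-X_r\big[\tfrac12(|v_t|^2+|v_r|^2)+\xi v_t\cdot v_r-\tfrac12|\nabla_\perp v|^2\big].$$

By Eq. (20), these and all the other derivative terms integrate to $O(s\mathcal D)$. Also $\int Xv_t\cdot v_r=O(s^2\mathcal D)$. The potential term is $\int[(s^2\tau)^{-1}-s^{-3}\psi(x/s)]V$. Integrating against $\chi$ therefore gives

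$$\int\chi\mathcal F\,ds=\pi^2\bar V+O(d+\epsilon). \tag{24}$$

*The potential is nearly constant.* On $\Omega=\{S<s<2S,\ r<s/2\}$ we have $v=u$, and the mean of $|\partial u|^2$ is $O(d)$. The four conservation laws have the form $\nabla V=\operatorname{div}\Sigma$ in $\mathbb R^4$, with $|\Sigma|\le C|\partial u|^2$. Rescale $\Omega$ to unit size, so that $\|\Sigma\|_1\le Cd$. Fix a ball $\mathcal B\Subset\Omega$.

Cut $\Sigma$ off near the boundary of $\Omega$, and put $W=\Delta^{-1}\operatorname{div}\operatorname{div}\Sigma$ with the Euclidean Laplacian. The Calderón–Zygmund weak $(1,1)$ inequality [17] states that $|\{|W|>\kappa\}|\le C\|\Sigma\|_1/\kappa$.

The function $V-W$ is harmonic near $\mathcal B$. At each point of $\mathcal B$ it therefore equals its mean against a fixed smooth radial bump. The corresponding mean of $W$ is $O(d)$, as we see by moving $\Delta^{-1}\operatorname{div}\operatorname{div}$ onto the bump. The corresponding mean of $V$ is $\bar V+O(d)$, because the two weights differ by the divergence of a test vector field. Hence $|V-\bar V|\le Cd$ on three quarters of $\mathcal B$.

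*The constant is near $0$ or $1/4$.* Return to the original scale, and let $k(u)=V'(u)/(1+|u|^2)$. This function is globally Lipschitz, and

$$k\cdot V'=\frac{|u|^2(1-|u|^2)^2}{1+|u|^2}\ge\max\big\{|k|^2,\ c\operatorname{dist}(V,\{0,\tfrac14\})\big\}.$$

Test Eq. (2) with $\varphi^2k(u)$, where $\varphi$ is a cutoff in $\Omega$ that equals one on $\mathcal B$. The Cauchy–Schwarz inequality gives $\iint\varphi^2k\cdot V'\le C\iint_\Omega|\partial u|^2$. So $\operatorname{dist}(V,\{0,\frac14\})\le Cd$ on three quarters of $\mathcal B$.

The two subsets of $\mathcal B$ intersect, so $\operatorname{dist}(\bar V,\{0,\frac14\})\le Cd$. The lemma follows from Eq. (24) and the monotonicity of $G$. ∎

**Iteration.** By Eqs. (19) and (23), $F_0-G\gg\epsilon$ for $s\ge2L$. Lemma 4 then shows that each doubling of $s$ either reduces $G$ or increases $F_0-G$ by a fixed factor, until $G=O(\epsilon)$. In both cases the ratio $G/(F_0-G)$ falls by that factor. Hence there is an absolute constant $\delta\in(0,1)$ such that

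$$\frac{G(s)}{F_0-G(s)}\le\frac{C}{m(L)}\Big(\frac Ls\Big)^{\delta}+C\epsilon,\qquad2L\le s\le T+L. \tag{25}$$

We next bound $m$ from below. Equation (21) with the multiplier $(\tau,0)$ gives

$$\frac d{ds}\int\tau e_0\,dx=s^3(\mathcal F-F_0).$$

Since $e_0\ge-|v|^2/2$, integration from $L$ to $s\ge4L$ yields

$$sM(t)\ge cs^4\big(F_0-G(s/2)\big)-CL.$$

The last term is negligible by Eqs. (19) and (23). Take $T=\Lambda L$ with $\Lambda\ge16$ fixed, insert Eq. (25), and integrate over $T/4<t<T/2$. For large $L$ we find

$$m(\Lambda L)\ge c\min\{1,\Lambda^\delta m(L)\},$$

with $c$ independent of $\Lambda$. Choose $\Lambda$ so that $c\Lambda^\delta\ge1$. Then $m(\Lambda L)\ge\min\{c,m(L)\}$. Since $m$ is continuous and positive, $\liminf_{L\to\infty}m(L)>0$.

Finally, take $L=4R(T)=O(\sqrt T)$ in Eq. (25). At $t=T$ we obtain $\mathcal F\le CT^{-\delta/2}$. Written out,

$$s^3\mathcal F=\int_{r<s}\frac1\tau\Big[sV+\frac{s+r}4|v_t+v_r|^2+\frac{s-r}4|v_t-v_r|^2+\frac s2|\nabla_\perp v|^2\Big]dx.$$

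This proves Eq. (6) with $\gamma=\delta/2$.

It also shows that $\int_{r<s}V$, $\|v_t+v_r\|^2$ and $\|\nabla_\perp v\|^2$ are $o(t^3)$. Conservation of energy now gives

$$\tfrac12Q=\tfrac14\cdot\tfrac{4\pi}3t^3+o(t^3),$$

and $Q$ is shared equally between $\|u_t\|^2$ and $\|\nabla u\|^2$ to leading order. This is Eq. (7). For curl-free fields $\|\nabla u\|=\|\operatorname{div}u\|$, and Theorem 2 is proved.

## 7 Summary

With cubic saturation, the expectations of [1] receive definite answers.

**The growth stops, turns back and repeats.** At a distant point, the field of a Gaussian seed rises to $\sqrt2E_s$ and falls almost to zero within a time of order $1/(\alpha\lambda)$. This happens any prescribed number of times if the point is far enough away. The layers are located by Eq. (4) to within a vanishing fraction of their width. Their charge density grows like $t^{1/3}$, in place of $\sinh\alpha t$.

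**The initial state is not restored.** In every region $r<ct$ with $c<1$, the mean square charge density tends to zero, but $|\mathbf E|$ tends to $E_s$ in the mean. For a radial seed, most spheres inside the light cone therefore enclose a charge of magnitude close to $4\pi\varepsilon_0E_sr^2$. The compensating charge travels with the front, and the growth law (7) is independent of the seed.

The exponent $\gamma$ is not optimized, and the convergence in the interior is proved only in the mean. The region between the leading layers and the interior remains to be described.
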